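\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\bbH}{\mathbb H}\newcommand{\PW}{\mathcal{PW}}
\newcommand{\cF}{\mathcal F}\newcommand{\cU}{\mathcal U}\newcommand{\cO}{\mathcal O}
\newcommand{\db}{\bar\partial}\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}\def\rk{\operatorname{rk}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Interpolating and sampling lattices on the Heisenberg group]
{Interpolating and sampling lattices for entire functions of exponential type on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Math Subject Classification 2020} 32A15, 30H20, 14K25, 46E22.}

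\begin{abstract}
We study the Paley--Wiener space of entire functions on $\C^2$ that are of
exponential type with respect to the boundary of the Siegel half-space and
square integrable on it. This boundary is the Heisenberg group $\C\times\R$.
We determine all the lattices in $\C\times\R$ that are interpolating for this
space. The answer is an explicit inequality involving the number of torsion
points of bounded order on a torus. In contrast with the theory in one
variable, lattices cannot approach Landau's density: the supremum of the
densities of interpolating lattices is $9/(8\zeta(3))$ times that density.
For sampling lattices we show that the corresponding infimum lies between
$1.04$ and $1.06$. The proofs rest on a filtration of a vector bundle on the
square of an elliptic curve.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

In one complex variable, density alone decides whether a lattice is sampling
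or interpolating. This is the content of the Whittaker--Kotelnikov--Shannon
theorem for real progressions and the Paley--Wiener space, and of the theorems
of Lyubarskii, Seip and Wallst\'en \cite{Ly,Se,SW} for the Fock space. In both
cases the dividing value is the critical density of Landau's theory \cite{La}.

Monguzzi, Peloso and Salvatori \cite{MPS} introduced a Paley--Wiener space in
several variables which combines these two spaces. We work in $\C^2$. The Siegel
half-space is $\cU=\{(z,\tau):\Im\tau>|z|^2/4\}$, and we identify $b\cU$ with
the Heisenberg group $\bbH_1=\C\times\R$ by writing $[z,t]=(z,t+i|z|^2/4)$.
For $a>0$, the space $\PW_a$ consists of the entire functions of exponential
type $a$ with respect to $b\cU$ that belong to $L^2(\bbH_1)$. By
\cite[Theorem 4.1 and Corollary 4.2]{MPS}, these are precisely the functions
\begin{equation}\label{PW}
F(z,\tau)=\int_0^a\phi(z,\xi)e^{i\xi\tau}d\xi,\qquad
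\|F\|^2=2\pi\int_0^a\!\int_\C|\phi(z,\xi)|^2e^{-\xi|z|^2/2}dz\,d\xi<\infty,
\end{equation}
with $\phi(\cdot,\xi)$ entire. Here $dz$ is area measure. A set
$\Gamma\subseteq\bbH_1$ is \emph{sampling} if
$\sum_{\gamma\in\Gamma}|F(\gamma)|^2\approx\|F\|^2$ on $\PW_a$. It is
\emph{interpolating} if every element of $\ell^2(\Gamma)$ is the restriction
of a function in $\PW_a$. Landau's density is the value of the reproducing
kernel on the diagonal of $b\cU$, namely $a^2/(8\pi^2)$.

By a \emph{lattice} we mean a translate of a discrete subgroup of rank three
of the vector space $\C\times\R$. We call it \emph{vertical} if two of its
points have the same $z$-coordinate. In this case it projects onto a translate
of a lattice $\Lambda\subseteq\C$, of covolume $|\Lambda|$, and its fibres are
progressions with a common step $c>0$. The basic example is $\Lambda\times c\Z$.
We set
$$
\alpha=\frac{a|\Lambda|}{2\pi},\qquad \delta=\frac{|\Lambda|}{c},\qquad
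\varrho=\frac{2\delta}{\alpha^2}.
$$
Thus $\varrho$ is the density of the lattice divided by Landau's density.

The main theorem of \cite{MPS} says that, for a square lattice $\Lambda$ and
$c=\pi/a$, the set $\Lambda\times c\Z$ is sampling if and only if $\alpha<1$.
These sampling lattices have $\varrho>4$. In the proof one recovers $F$ on each
vertical line separately, which requires $c\le2\pi/a$. Such lattices are never
interpolating, and no sampling lattice among them has $\varrho\le2$. In this
paper we allow arbitrary steps $c$, so that different frequencies in \eqref{PW}
interfere on $\Gamma$.

Let $J_2(m)=m^2\prod_{p|m}(1-p^{-2})$ be the number of points of order $m$ in
$\R^2/\Z^2$, and let $\Phi(x)=\sum_{m\le x}J_2(m)$. Thus $\Phi(j)=1,4,12,24,48,72$
for $j=1,\dots,6$. Define
$$
t_j(\delta)=j\delta-\tfrac14\Phi(j)\delta^2,\qquad
\vartheta(\delta)=\begin{cases}\max_{j\ge1}t_j(\delta)&\text{if }0<\delta\le1,\\
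1&\text{if }\delta\ge1.\end{cases}
$$
Our main result describes all the interpolating lattices.

\begin{thm}\label{main-1}
A lattice in $\bbH_1$ is interpolating for $\PW_a$ if and only if it is vertical and
$$\alpha>\delta+\vartheta(\delta).$$
\end{thm}

The shape of $\Lambda$ plays no role. The function $\vartheta$ is piecewise
quadratic on $(0,1]$, with infinitely many pieces. The first ones are
$2\delta-\delta^2$, $3\delta-3\delta^2$, $4\delta-6\delta^2$ and
$6\delta-18\delta^2$, on $[\frac12,1]$, $[\frac13,\frac12]$, $[\frac16,\frac13]$
and $[\frac1{12},\frac16]$ respectively.

\begin{cor}\label{main-2}
The supremum of $\varrho$ over all interpolating lattices is
$$\frac{9}{8\zeta(3)}=0.93589\dots,$$
and it is not attained.
\end{cor}

For sampling we have the following criteria.

\begin{thm}\label{main-3}
Every sampling lattice for $\PW_a$ is vertical. Let $\Gamma$ be a vertical
lattice, let $N=\lceil\alpha/\delta\rceil$, and let $T$ be a possibly empty set of
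at most $N-1$ consecutive integers, all at least $N$.
\begin{itemize}
\item[(i)] $\Gamma$ is sampling if $\alpha<t_j(\delta)$ for all $j\in T$ and, for some $x\in\R$,
$$\alpha<x\delta-\frac{\delta^2}4\Big(\sum_{k=0}^{N-1}(x-k)^2-\sum_{j\in T}(x-j)^2\Big).$$
\item[(ii)] $\Gamma$ is not sampling if
$\ \sum_{k=0}^{N-1}(\alpha-k\delta)+\sum_{j\in T}\big(t_j(\delta)-\alpha\big)\ge1$.
\end{itemize}
\end{thm}

\begin{cor}\label{main-4}
Every sampling lattice has $\varrho>1.04$. There exists $\delta_0>0$ such that
every vertical lattice with $\delta<\delta_0$ and $\varrho\ge1.06$ is sampling.
If $\delta\ge\frac13$, a vertical lattice is sampling if and only if
$\alpha<\min\{1,\,1+\delta-\vartheta(\delta)\}$.
\end{cor}

Thus there is a gap on both sides of Landau's density which contains no
sampling and no interpolating lattice. Its lower end is known exactly. We do not
determine its upper end exactly; see Section \ref{final}.

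The theory of \cite{MPS} was extended to Siegel CR manifolds and to $p\ne2$ by
Calzi and Peloso \cite{CP1,CP2}. They give sufficient conditions for sampling,
and derive a necessary density condition from \cite{FGHKR}. See also the recent
preprint \cite{Cr} on the critical case, whose text we were unable to consult.
In \cite{BV1,BV2} sampling and interpolating sets of nearly critical density
are constructed in general reproducing kernel spaces; these sets are not
required to be lattices. Interpolation in other left-invariant spaces on the
Heisenberg group is studied in \cite{CM}. Lattices for the Fock space in
several variables are treated in \cite{GL2}, and by means of complex tori in
\cite{LW}. A vector-valued lattice problem with a single Fock weight is solved in
\cite{GL1}. Our use of the $\db$ equation goes back to \cite{BO}, and the
construction in Section \ref{filt} was suggested by the Fourier--Mukai
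transform \cite{Mu}.

In Section \ref{prelim} we reduce the problem to sums of Fock spaces and encode
it in a vector bundle $K$ on an abelian surface. Section \ref{dbar} relates
sampling and interpolation to the $\db$ equation for $K$ along a complex line.
In Section \ref{filt} we filter $K$ by line bundles, and in Section \ref{count}
we estimate their degrees. The main results are proved in Sections \ref{interp}
and \ref{sampl}, and Section \ref{final} contains some remarks and questions.

\section{Preliminaries and basic facts}\label{prelim}

\subsection{Reduction to Fock spaces}
The Heisenberg translations
$$(z,\tau)\mapsto\big(z+z_0,\ \tau+t_0+\tfrac i4|z_0|^2+\tfrac i2z\bar z_0\big)$$
act unitarily on $\PW_a$. On $\bbH_1$ they are the affine maps
$[z,t]\mapsto[z+z_0,t+t_0-\frac12\Im(z\bar z_0)]$. Note also that $\PW_a$
increases with $a$. Hence interpolation persists when $a$ increases, and
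sampling persists when $a$ decreases.

\begin{lem}\label{nonvert}
A lattice which is not vertical is neither sampling nor interpolating.
\end{lem}
\begin{proof}
The projection of $\Gamma-\Gamma$ to $\C$ has rank three, so it is not discrete.
Take $[\eta',\eta'']\in\Gamma-\Gamma$ with $\eta'\neq0$ small. The Heisenberg
translation that sends $\gamma=[z,t]\in\Gamma$ to the origin sends
$\gamma+k[\eta',\eta'']$ to $k[\eta',\eta''+\frac12\Im(\eta'\bar z)]$. The
projection of $\Gamma$ is relatively dense, so we can choose $\gamma$ with
$|\eta''+\frac12\Im(\eta'\bar z)|\le C|\eta'|$, where $C$ depends only on $\Gamma$.
Thus translates of $\Gamma$ have arbitrarily many points in any neighbourhood of the
origin, and the upper sampling inequality fails. By the closed graph theorem,
interpolation would be possible with control of the norm. This is also excluded,
since bounded subsets of $\PW_a$ are equicontinuous at the origin.
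\end{proof}

From now on $\Gamma$ is vertical. After a Heisenberg translation and a dilation
$[z,t]\mapsto[rz,r^2t]$, which do not change $\alpha$ and $\delta$, we may assume that
$$|\Lambda|=1,\qquad\Gamma=\{[\lambda,\ell(\lambda)+m/\delta]:\lambda\in\Lambda,\ m\in\Z\},$$
where $\ell:\C\to\R$ is real linear. Let $\cF_d$ be the space of entire functions
in $L^2(e^{-\pi d|z|^2}dz)$, so that $\cF_d=\{0\}$ for $d\le0$. Define
$R_d:\bigoplus_{k\ge0}\cF_{d-k\delta}\to\ell^2(\Lambda)$ by
$$
R_df(\lambda)=\sum_{k\ge0}f_k(\lambda)\,e^{-\pi(d-k\delta)|\lambda|^2/2}\,e^{-2\pi ik\delta\ell(\lambda)} .
$$
By the submean inequality these operators are uniformly bounded for bounded $d$.

\begin{lem}\label{fibre}
$\Gamma$ is sampling if and only if the operators $R_d$ are uniformly bounded
below for a.e.\ $d\in(\alpha-\delta,\alpha]$. It is interpolating if and only if
they have uniformly bounded right inverses for a.e.\ $d\in(\alpha-\delta,\alpha]$.
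\end{lem}
\begin{proof}
In \eqref{PW} put $f^d_k=\phi(\cdot,2\pi(d-k\delta))$, with $\phi=0$ for $\xi\le0$. Then
$$F[\lambda,\ell(\lambda)+m/\delta]=2\pi\int_{\alpha-\delta}^\alpha
e^{2\pi imd/\delta}\,e^{2\pi id\ell(\lambda)}\,R_df^d(\lambda)\,\mathrm{d}d .$$
By Parseval's identity in $m$, restriction to $\Gamma$ is unitarily equivalent
to a multiple of the direct integral of the $R_d$. A direct integral is bounded below
exactly when almost all its fibres are, uniformly. Apply this to the operator
and to its adjoint.
\end{proof}

\subsection{Theta functions and the bundle $K$}
Let $\sigma$ be the Weierstrass function of $\Lambda$, multiplied by a suitable
factor $e^{\beta z^2}$ so that
$$\sigma(z+\lambda)=\pm e^{\pi\bar\lambda z+\pi|\lambda|^2/2}\sigma(z),\qquad\lambda\in\Lambda,$$
the sign depending only on $\lambda$. It is odd, its zeros are simple and
form $\Lambda$, and $\sigma'(0)=1$. The Kronecker function
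$$\Theta(z,v)=\frac{\sigma(z-v)}{\sigma(z)\sigma(v)}$$
satisfies $\Theta(z+\lambda,v)=e^{-\pi v\bar\lambda}\Theta(z,v)$ and
$\Theta(z,v+\lambda)=e^{-\pi z\bar\lambda}\Theta(z,v)$. Its residue at $v=0$ is $1$,
and its residue at $z=\lambda$ is $-e^{-\pi v\bar\lambda}$.

Let $E=\C/\Lambda$ and $A=E\times E$, with coordinates $(z,u)$. The Poincar\'e
bundle $P$ on $A$ is the line bundle of which $\Theta(z,u)$ is a meromorphic
section. Sections of $P^k$ are functions $g$ on $\C^2$ with the multipliers of
$\Theta(z,u)^k$, and their pointwise norm is $|g|e^{\pi k\Re(u\bar z)}$. Observe that
$\Theta(z,ku)$ is a meromorphic section of $P^k$ for $k\ne0$.

Fix $N\ge1$; the index $k$ will run over $0,\dots,N-1$. Let $W=\bigoplus_kP^k$, and let
$K\subseteq W$ be the sheaf of sections $g=(g_k)$ such that
\begin{equation}\label{K}
\sum_kg_k(\lambda,u)\,e^{\pi ku\bar\lambda}=0,\qquad\lambda\in\Lambda .
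\end{equation}
The condition is invariant under $\Lambda\times\Lambda$. The sheaf $K$ equals $W$ off the curve $\{z=0\}$.
Near that curve it has the coordinates $z^{-1}\sum_kg_k,\ g_1,\dots,g_{N-1}$. Hence $K$ is a
vector bundle of rank $N$ on $A$, and $\det K=\det W\otimes\cO(-\{z=0\})$.

Choose $w\in\C$ with $\Im(w\bar z)=-\delta\ell(z)$ for all $z$, and define
$$\iota:\C\to A,\qquad\iota(z)=(z,u(z)),\qquad u(z)=\tfrac\delta2z+w .$$
For a Hermitian holomorphic vector bundle $V$ on $A$, let $L^2_d(V)$ be the space of
sections $s$ of $\iota^*V$ with $\|s\|^2=\int_\C|s|^2e^{-\pi d|z|^2}dz<\infty$. Since $A$
is compact, different metrics give equivalent norms. The substitution
$g_k=f_ke^{-\pi k\bar wz}$ identifies $\bigoplus_{k<N}\cF_{d-k\delta}$ isometrically with
the holomorphic elements of $L^2_d(W)$. It turns the restriction of $R_d$ to this space into
$$R_d^Ng(\lambda)=e^{-\pi d|\lambda|^2/2}\sum_kg_k(\lambda)e^{\pi ku(\lambda)\bar\lambda}.$$
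We have $R^N_d=R_d$ when $d\le N\delta$. A holomorphic section of $\iota^*W$ near $\lambda$ is a
section of $\iota^*K$ exactly when this expression vanishes.

By the Appell--Humbert theorem \cite{BL}, the lift to $\C^2$ of a line bundle $L$ on $A$
has a holomorphic frame of squared norm comparable with $e^{-\pi H_L(z,u)}$, where $H_L$ is a
Hermitian quadratic form. We define
$$\deg L=H_L(1,\delta/2),\qquad\deg V=\deg\det V.$$
This degree is additive in exact sequences. We have $\deg P=-\delta$. A curve $\{u=u_0\}$ has
degree $\delta^2/4$, and for $p,q\in\Z$ the divisor of $\sigma(pz+qu)$ has degree $(p+q\delta/2)^2$. In particular,
\begin{equation}\label{degK}
\deg K=-1-\tfrac12N(N-1)\delta .
\end{equation}

\section{The $\db$ equation along a line}\label{dbar}

We say that $V$ is \emph{solvable} at $d$ if for each $h\in L^2_d(V)$ there is $s$ with
$\db s=h$ and $\|s\|\le C\|h\|$. We say that $V$ is \emph{coercive} at $d$ if
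$\|s\|\le C\|\db s\|$ whenever $s,\db s\in L_d^2(V)$. By cutting off and smoothing, it suffices
to test coercivity on smooth compactly supported sections.

In this section $d$ ranges over a bounded set, and the constants in the conclusions
depend on $d$ only through those in the hypotheses. Local estimates are uniform in the point of $\C$.
Indeed, a translation by $z_0$, combined with multiplication by
$e^{-\pi d(z\bar z_0+|z_0|^2/2)}$, preserves the weight and moves the base point of the line within the compact set $A$.
We shall use the following consequence of Cauchy's formula, for a disc $D$ of fixed radius:
\begin{equation}\label{local}
\|s\|_{L^2(D)}\lesssim\|s\|_{L^2(2D\setminus D)}+\|\db s\|_{L^2(2D)} .
\end{equation}

\begin{lem}\label{ext}
{\rm(i)} Let $\eps>0$. A line bundle $L$ is solvable at $d$ if $d+\deg L\ge\eps$, and coercive if $d+\deg L\le-\eps$.

{\rm(ii)} Let $V'$ be a subbundle of $V$. If $V'$ and $V/V'$ are solvable, so is $V$. If $V/V'$ is
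coercive, every $s$ with $s,\db s\in L^2_d(V)$ can be written as $s'+s''$, where $s'$ is a section of
$\iota^*V'$ and $\|s''\|+\|\db s''\|\lesssim\|\db s\|$. In particular, $V$ is coercive if $V'$ and $V/V'$ are.
\end{lem}
\begin{proof}
(i) On the line, $H_L$ equals $(\deg L)|z|^2$ plus a real affine function, which can be absorbed in the
frame. So $L^2_d(L)$ is $L^2(e^{-\pi\beta|z|^2})$ with $\beta=d+\deg L$. For $\beta>0$ we apply H\"ormander's
theorem \cite{Ho}. For $\beta<0$, integration by parts gives
\begin{equation}\label{carl}
\pi|\beta|\int|s|^2e^{-\pi\beta|z|^2}\le\int|\db s|^2e^{-\pi\beta|z|^2}.
\end{equation}

(ii) Let $p:V/V'\to V$ be a smooth splitting on $A$. Both $p$ and $\db p$ are bounded. Write $[\,\cdot\,]$
for the projection to $V/V'$. Given $h$, solve $\db s_1=[h]$. Then $h-\db(ps_1)$ takes values in $V'$ and has norm
$\lesssim\|h\|$, and we solve again in $V'$. For the second assertion take $s''=p[s]$.
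\end{proof}

\begin{prop}\label{transfer}
{\rm(i)} If $K$ is solvable at $d$, then $R^N_d$ has a bounded right inverse.

{\rm(ii)} If $K$ is coercive at $d$, then $R^N_d$ is bounded below.

{\rm(iii)} If $R^N_d$ is bounded below and $d-(N-1)\delta\ge\eps>0$, then $K$ is coercive at $d$.
\end{prop}
\begin{proof}
Let $\eta$ be a smooth function supported in a small disc about $0$ and equal to $1$ near $0$.
For $b\in\ell^2(\Lambda)$ let $s_b$ be the section of $\iota^*W$ whose only nonzero component, that with $k=0$, is
$$\sum_\lambda b_\lambda\,\eta(z-\lambda)\,e^{\pi d(z\bar\lambda-|\lambda|^2/2)} .$$
It is holomorphic near $\Lambda$, and $R_d^Ns_b=b$. The support of $\db s_b$ stays at a fixed distance from
$\Lambda$, where the metrics of $K$ and $W$ are comparable. Hence $\|s_b\|_W+\|\db s_b\|_K\lesssim\|b\|$.

(i) Solve $\db s=\db s_b$ in $L^2_d(K)$. Then $g=s_b-s$ is holomorphic, $\|g\|_W\lesssim\|b\|$, and $R^N_dg=b$.

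(ii) Given a holomorphic $g\in L^2_d(W)$, let $b=R^N_dg$. Then $s=g-s_b$ is a smooth section of $\iota^*K$.
It belongs to $L^2_d(K)$ by \eqref{local}, and $\|\db s\|_K\lesssim\|b\|$. So $\|g\|\le\|s\|_W+\|s_b\|_W\lesssim\|b\|$.

(iii) Let $s$ be a smooth compactly supported section of $\iota^*K$. By Lemma \ref{ext}(i) there is $v\in L^2_d(W)$
with $\db v=\db s$ and $\|v\|_W\lesssim\|\db s\|_K$. Let $g=s-v$. Near $0$ we have $\sum_ks_k=zs^\flat$ with
$|\db s^\flat|\lesssim|\db s|_K$, and Cauchy's formula gives
$$\pi\sum_kg_k(0)=-\int\frac{\sum_kg_k}{z}\,\db\eta=\int\eta\,\db s^\flat+\int\frac{\sum_kv_k}{z}\,\db\eta .$$
The same computation at each $\lambda$ yields $\|R_d^Ng\|\lesssim\|\db s\|_K$. Hence $\|g\|_W$, and with it $\|s\|_W$, is
$\lesssim\|\db s\|_K$. Finally, $\|s\|_K\lesssim\|s\|_W+\|\db s\|_K$ by \eqref{local}.
\end{proof}

\begin{lem}\label{RR}
If $V\neq0$ is coercive at $d$, then $d\rk V+\deg V<0$.
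\end{lem}
\begin{proof}
Suppose not. Choose rational numbers $\delta_n\to\delta$, with $\delta_n=\delta$ if $\delta$ is rational, and let $\iota_n$ and $\deg_n$
be defined using $\delta_n$ and the same $w$. Choose rational numbers $d_n\to d$ with $d_n\rk V+\deg_nV>0$. For a suitable integer $q$, the map
$\iota_n$ descends to $\C/q\Lambda$, and $e^{-\pi d_n|z|^2}$ is the metric of a line bundle of degree $q^2d_n$ on this
curve. Its tensor product with $\iota_n^*V$ has degree $q^2(d_n\rk V+\deg_nV)>0$. By the Riemann--Roch theorem,
$\iota_n^*V$ has a holomorphic section $s_n\ne0$ with $|s_n|^2e^{-\pi d_n|z|^2}$ periodic.

Normalize the maximum of this function to be $1$, translate a maximum point $z_n$ to the origin, and pass to a normal limit.
We obtain a holomorphic section $s\ne0$ of $V$ along a line $z\mapsto p+(z,\delta z/2)$, with
$|s|^2e^{-\pi d|z|^2}$ bounded. Here $p$ is a limit point of the $\iota_n(z_n)$, and it lies in the closure of $\iota(\C)$. Indeed,
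$\iota(\C)$ is dense in $A$ if $\delta$ is irrational, and $\iota_n=\iota$ otherwise.

Coercivity holds with the same constant for every base point in $\iota(\C)$. Testing on compactly supported sections,
we see that it holds for the base point $p$. But $s_\eps=e^{-\eps|z|}s$ is square integrable and $\|\db s_\eps\|=\frac\eps2\|s_\eps\|$.
This is a contradiction for small $\eps$.
\end{proof}

\section{A filtration theorem for $K$}\label{filt}

To a local holomorphic section $g$ of $W$ we attach the meromorphic function
$$\Psi_g(z,u,v)=\sum_kg_k(z,u)\,\Theta(z,v-ku).$$
Its residue along $z=\lambda$ is $-e^{-\pi v\bar\lambda}\sum_kg_k(\lambda,u)e^{\pi ku\bar\lambda}$. So $g$ is a section of $K$
if and only if $\Psi_g$ has no polar component on which $z\in\Lambda$. For $j\ge N$,
$$\pi_jg=\Psi_g(z,u,ju)$$
is a meromorphic section of $P^j$. If $g$ is a section of $K$, then $\pi_jg$ has at most simple poles, along the curves $u=u_0$ where $u_0\in E$ has order at most $j$.

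Let $T$ be a set of at most $N-1$ consecutive integers, all at least $N$, and define
$$K_T=\{g\in K:\ \pi_jg=0\ \text{for all } j\in T\}.$$
For $j\in T$ let $T_j=\{i\in T:i>j\}$, and put
\begin{equation}\label{Cj}
w_m(j)=\Big\lfloor\frac jm\Big\rfloor-\Big\lfloor\frac{j-N}m\Big\rfloor-\Big\lfloor\frac{|T_j|}m\Big\rfloor,\qquad
C_j=\sum_{m\ge1}J_2(m)\min\{1,w_m(j)\}.
\end{equation}
Since $w_m(j)=0$ for $m>j$, we have $C_j\le\Phi(j)$.

\begin{thm}\label{filtration}
The sheaf $K_T$ is a subbundle of $K$ of rank $N-|T|$. For $j\in T$, the quotient
$Q_j=K_{T_j}/K_{T_j\cup\{j\}}$ is a line bundle, and
\begin{equation}\label{degQ}
-\deg Q_j=j\delta-\tfrac14C_j\delta^2\ge t_j(\delta).
\end{equation}
If $T=\{h+1,\dots,h+N-1\}$, then
\begin{equation}\label{deglast}
-\deg K_T=1-(N-1)h\delta+\tfrac14N(N-1)h(h+1)\delta^2 .
\end{equation}
\end{thm}

We first describe $K_T$ by means of theta functions. The multipliers of
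$\sigma(v-v_1)\cdots\sigma(v-v_r)$ under translations of $v$ by $\Lambda$ depend only on $r$ and on $b=v_1+\dots+v_r$.
A function of $v$ with these multipliers is said to be of \emph{type} $(r,b)$. Set
$\rho=\sum_kk-\sum_{j\in T}j$ and
\begin{equation}\label{H}
H_g=\Psi_g\prod_k\sigma(v-ku)\Big/\prod_{j\in T}\sigma(v-ju).
\end{equation}
For $u_0,v_0\in E$, let $\mu$ be the number of $k<N$ with $ku_0=v_0$, let $\nu$ be the number of $j\in T$
with $ju_0=v_0$, and let $e_T(u_0,v_0)=(\mu-\nu-1)_+$. This is zero unless $u_0$ has order less than $N$.

\begin{lem}\label{theta}
Let $U\subseteq\C^2$ be a ball. The map $g\mapsto H_g$ is a bijection from the sections of $K_T$ on $U$ onto the
holomorphic functions $H$ on $U\times\C$, of type $(N-|T|,z+\rho u)$ in $v$, that vanish to order at least $e_T(u_0,v_0)$ at each
point $(z,u_0,v_0)$. Moreover,
\begin{equation}\label{sum}
\sum_{v_0\in E}e_T(u_0,v_0)\le N-|T|-1\qquad\text{for all }u_0\in E .
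\end{equation}
\end{lem}
\begin{proof}
Let $g$ be a section of $K_T$. Then $G=\Psi_g\prod_k\sigma(v-ku)$ is holomorphic. It vanishes on the hypersurfaces
$v\in ju+\Lambda$, $j\in T$, so $H_g$ is holomorphic, and it has the stated type. Where $z\notin\Lambda$, each summand of $G$ is a holomorphic
multiple of $N-1$ of the factors $\sigma(v-ku)$. So $G$ vanishes to order at least $\mu-1$ at $(z,u_0,v_0)$, and by continuity this holds for all $z$.
The division in \eqref{H} lowers the order by $\nu$.

Conversely, given $H$, let $G=H\prod_{j\in T}\sigma(v-ju)$. It vanishes to order at least $\mu-1$ at each $(z,u_0,v_0)$. Hence the functions
\begin{equation}\label{gk}
g_k=G(z,u,ku)\Big/\prod_{k'\ne k}\sigma((k-k')u)
\end{equation}
are holomorphic. Suppose that $z\notin\Lambda$ and that $u$ is not a torsion point. Then $G/\prod_k\sigma(v-ku)-\Psi_g$ is entire in $v$, with multipliers
$e^{-\pi z\bar\lambda}$. These define a nontrivial line bundle of degree zero on $E$, so the difference vanishes. Thus $\Psi_g$ has no polar
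component on which $z\in\Lambda$, the section $g$ belongs to $K_T$, and $H_g=H$. Formula \eqref{gk} also proves injectivity.

To prove \eqref{sum}, let $u_0$ have finite order and let $v_0$ run over its multiples. The numbers $\mu-\nu$ have sum $N-|T|\ge1$.
They differ from each other by at most $2$, since $\mu$ and $\nu$ count residues in intervals. If they are all nonnegative, \eqref{sum} is clear.
Otherwise they are all at most $1$, and the left side of \eqref{sum} is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{filtration}]
Fix $j\in T$, and write $T'=T_j$ and $T''=T_j\cup\{j\}$. If $u_0$ has order $m$ and $v_0=ju_0$, the numbers $\mu,\nu$ relative to $T'$
satisfy $\mu-\nu=w_m(j)$. Let $D_j$ be the divisor on $A$ in which the curve $\{u=u_0\}$ has coefficient $\min\{1,w_m(j)\}$. We claim that $\pi_j$ maps
$K_{T'}$ onto $P^j(D_j)$.

For a section $g$ of $K_{T'}$, with $H_g$ formed relative to $T'$, we have
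$$\pi_jg=H_g(z,u,ju)\prod_{i\in T'}\sigma((j-i)u)\Big/\prod_k\sigma((j-k)u).$$
Let $e=e_{T'}(u_0,ju_0)$. The order of $\pi_jg$ along $u=u_0$ is at least $e+\nu-\mu=-\min\{1,\mu-\nu\}$. So $\pi_j$ takes values in $P^j(D_j)$.

Now fix any point $(z_0,u_0)\in\C^2$ and put $v_0=ju_0$. Let $v_1,v_2,\dots$ represent the points of $E$ other than $v_0$ at which
$e_i=e_{T'}(u_0,v_i)$ is positive. At these points $e_{T'}=e_{T''}$. So \eqref{sum} for $T''$ shows that
$r=N-|T'|-\sum_ie_i\ge2$. Consider
$$H=(u-u_0)^e\prod_i\sigma(v-v_i)^{e_i}\prod_{l=1}^r\sigma(v-b_l).$$
Here $b_1,\dots,b_{r-1}$ are constants, and the affine function $b_r(z,u)$ is determined by the required type.
Since $r\ge2$, we can choose the constants so that no $b_l$ is congruent to $v_0$ at $(z_0,u_0)$. By Lemma \ref{theta}, near $(z_0,u_0)$ we have $H=H_g$ for a section $g$ of
$K_{T'}$. Then $\pi_jg$ is $(u-u_0)^{e+\nu-\mu}$ times a unit, and it generates $P^j(D_j)$ at this point. This proves the claim.

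The kernel of $\pi_j$ on $K_{T'}$ is $K_{T''}$. By descending induction on $j$, it is a subbundle of $K$, and $Q_j\cong P^j(D_j)$. This gives \eqref{degQ}.

If $|T|=N-1$, then $e_T=0$ by \eqref{sum}. So $K_T$ is generated by the section with $H_g=\sigma(v-z-\rho u)$. By \eqref{gk}, the map $g\mapsto g_0$ identifies $K_T$ with
$\cO(-D)$, where $D$ is the divisor of
$$\sigma(z+\rho u)\prod_{j\in T}\sigma(ju)\Big/\prod_{k\ge1}\sigma(ku).$$
Hence $-\deg K_T=(1+\rho\delta/2)^2+\frac14\delta^2\big(\sum_Tj^2-\sum_kk^2\big)$. Since $\rho=-(N-1)h$ and
$\sum_Tj^2-\sum_kk^2=(N-1)h(N+h)$, we obtain \eqref{deglast}.
\end{proof}

\section{Counting torsion points}\label{count}

Let $c_0=1/(3\zeta(3))=0.277302\dots$ and $S(x)=\sum_{1\le i\le x}i^2$. From $\sum_{m|i}J_2(m)=i^2$ we get
\begin{equation}\label{S}
\sum_mJ_2(m)\fl{x/m}=S(x).
\end{equation}

\begin{lem}\label{Phi}
We have $\Phi(x)\le c_0(x+\frac56)^3$ for $x\ge0$, and $\Phi(x)\sim c_0x^3$ as $x\to\infty$.
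\end{lem}
\begin{proof}
Let $j$ be a positive integer. By M\"obius inversion, $\Phi(j)=\sum_{e\ge1}\operatorname{m\ddot ob}(e)S(j/e)$. Moreover $|S(x)-x^3/3|\le\frac23x^2$ for all $x\ge0$.
This gives the asymptotics. For $e=1,2$ use instead $S(j)=j^3/3+j^2/2+j/6$ and $S(j/2)\ge(j^3-j)/24$. The sum of $e^{-2}$ over squarefree
$e\ge3$ is $15/\pi^2-5/4<0.27$. Therefore $\Phi(j)\le c_0j^3+0.68j^2+0.21j\le c_0(j+\frac56)^3$.
\end{proof}

The next lemma shows that, for the right choice of $N$ and $T$, the terms lost in \eqref{Cj} are harmless.

\begin{lem}\label{arith}
Let $r\ge3$ be an integer, and let $N=\lceil r/2\rceil$, $T=\{j\in\Z:r/2<j<r\}$ and $\kappa\ge(r^2-1)/2$.
For every $j\in T$ there is an integer $i\ge j$ such that
$$\Phi(i)\le C_j+\kappa(i-j).$$
\end{lem}
\begin{proof}
Write $p=j-N\le j-r/2$ and $L=|T_j|=r-1-j$, so that $w_m=\fl{j/m}-\fl{p/m}-\fl{L/m}$.

Suppose first that $3j\ge2r-2$. Then $L\le j/2$ and $p\le j/2$. Moreover $p\le j/3$ if $j\le3r/4$, and $L\le j/3$ otherwise.
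Since $\fl x-\fl{x/2}-\fl{x/3}\ge1$ for $x\ge1$, we have $w_m\ge1$ for all $m\le j$. So $C_j=\Phi(j)$, and we take $i=j$.

Suppose now that $3j\le2r-3$, and let $t=2j-r\ge1$. Then $r\ge9$, and
$$L+t=j-1,\qquad p\le t<j/2<L,\qquad p\le j/3 .$$
The numbers $y_m=\fl{j/m}-\fl{L/m}-\fl{t/m}$ equal $0$ or $1$, and $w_m\ge y_m$. If $j/3<m\le t$, then $y_m=0$ and $w_m\ge1$. By \eqref{S},
$$\sum_mJ_2(m)y_m=S(j)-S(L)-S(t)=j(L+1)(t+1)=\tfrac14(r^2-t^2)(t+1).$$
The same identity, with $t$ in place of $j$ and with $t-1$ split into two nearly equal parts, gives
$\Phi(t)\ge t\fl{(t+1)^2/4}\ge\frac14(t^2-1)(t+1)$. Therefore
$$C_j\ge\tfrac14(r^2-t^2)(t+1)+\Phi(t)-\Phi(j/3)\ge\tfrac14(r^2-1)(t+1)-\Phi(j/3).$$
As $\kappa\ge(r^2-1)/2$, it suffices to find an integer $i\ge2r/3-1$ such that
\begin{equation}\label{need}
\tfrac14(r^2-1)(2i+1-r)\ge\Phi(i)+\Phi\big(\tfrac{2r-3}9\big).
\end{equation}
For $r\le45$ we use the table below. On each range the left side of \eqref{need} is concave in $r$, so its minimum is at an endpoint.
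We also use $\Phi(7)=120$, $\Phi(8)=168$ and $\Phi(9)=240$.
$$
\begin{array}{c|c|c|c|c}
r&i&\Phi(i)&\text{left side}\ge&\text{right side}\le\\\hline
9&6&72&80&73\\
10\text{--}12&8&168&173&172\\
13\text{--}15&10&312&336&324\\
16\text{--}18&12&528&565&540\\
19\text{--}23&16&1224&1260&1248\\
24\text{--}27&18&1728&1820&1776\\
28\text{--}33&22&3120&3264&3240\\
34\text{--}41&28&6360&6641&6528\\
42\text{--}45&30&7776&8096&8016
\end{array}
$$
For $r\ge46$ choose $i$ with $i+\frac56=\frac34r+x$, where $0\le x<1$. The left side of \eqref{need} is at least
$r^3/8+(x/2-1/6)r^2-r/8-1/3$. By Lemma \ref{Phi} and the bound $c_0<5/18$,
\begin{align*}
\Phi(i)&\le\tfrac{15}{128}r^3+\tfrac{15}{32}xr^2+\tfrac58r+\tfrac5{18},\\
\Phi\big(\tfrac{2r-3}9\big)&\le\tfrac5{18}\big(\tfrac29r+\tfrac12\big)^3\le0.0031r^3+0.021r^2+0.05r+0.04 .
\end{align*}
So the two sides of \eqref{need} differ by at least $0.0047r^3-0.19r^2-0.8r-1$, which is positive for $r\ge46$.
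\end{proof}

\section{Interpolation in $\PW_a$}\label{interp}

\begin{proof}[Proof of Theorem \ref{main-1}]
By Lemma \ref{nonvert} we may assume that $\Gamma$ is vertical. Write $\vartheta=\vartheta(\delta)$.

\emph{Sufficiency.} We show that, for a suitable $N$, the bundle $K$ has a filtration whose quotients are line bundles of degree at least $-\vartheta$.
If $\alpha-\delta>\vartheta$, Lemma \ref{ext} then shows that $K$ is solvable at every $d\in(\alpha-\delta,\alpha]$, with a uniform constant. The conclusion follows from
Proposition \ref{transfer}(i) and Lemma \ref{fibre}.

If $\delta\ge1$, take $N=1$. Then $K$ is a line bundle of degree $-1=-\vartheta$.

If $\delta<1$, let $\kappa=4/\delta$, and choose an integer $r\ge3$ with $\fl{r^2/2}\le\kappa\le\fl{(r+1)^2/2}$. Take $N$ and $T$ as in Lemma \ref{arith}.
With $h=\fl{r/2}$ we have $T=\{h+1,\dots,h+N-1\}$ and
\begin{equation}\label{range}
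2Nh\le4/\delta\le2N(h+1).
\end{equation}
Theorem \ref{filtration} filters $K$ by the line bundles $Q_j$, $j\in T$, and $K_T$. For $j\in T$, and $i$ as in Lemma \ref{arith},
$$-\deg Q_j=j\delta-\tfrac14C_j\delta^2\le i\delta-\tfrac14\Phi(i)\delta^2\le\vartheta .$$
Next, by \eqref{degK}, \eqref{deglast} and \eqref{range},
$$\frac{\deg K}N-\deg K_T=\frac{N-1}N\Big(1-\frac{Nh\delta}2\Big)\Big(1-\frac{N(h+1)\delta}2\Big)\le0 .$$
Thus $\deg K_T$ is at least the average of the $N$ degrees, and hence at least the average of the other $N-1$. So $\deg K_T\ge-\vartheta$ as well.

\emph{Necessity.} Suppose that $\Gamma$ is interpolating and that $\alpha\le\delta+\vartheta$. Increasing $a$, we may assume that $\alpha=\delta+\vartheta$.
By Lemma \ref{fibre} there are $d_n\downarrow\vartheta$ such that the $R_{d_n}$ have uniformly bounded right inverses. By normal families and Fatou's lemma, $R_\vartheta$ is onto.
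Let $N=\lceil\vartheta/\delta\rceil$, so that $R_\vartheta=R^N_\vartheta$ and $\vartheta-k\delta>0$ for all $k<N$.

There are a line bundle $Q$ of degree $-\vartheta$ and a holomorphic map $\pi:K\to Q$ which is not identically zero along $\iota$. If $\delta\ge1$, then $N=1$, and we take $Q=K$.
If $\delta<1$, then $\vartheta\ge t_2>\delta$, so $N\ge2$. Choose $j$ with $t_j=\vartheta$. Since $j\delta>\vartheta$, we have $j\ge N$. Let $Q=P^j(D)$, where $D$ is the sum of the
$\Phi(j)$ curves $\{u=u_0\}$ with $u_0$ of order at most $j$, and let $\pi=\pi_j$. The function $\Theta(z,(j-k)u(z))$ vanishes identically only if $(j-k)\delta=2$.
This cannot happen for both $k=0$ and $k=1$.

Trivialize $\iota^*Q$ as in Lemma \ref{ext}, so that $L^2_\vartheta(Q)=L^2(\C)$. Choose a smooth section $h$ of $\iota^*K$, compactly supported in $\C\setminus\Lambda$, with
$\int_\C\pi h\ne0$. By Lemma \ref{ext}(i) we can solve $\db v=h$ in $L^2_\vartheta(W)$. The section $v$ is holomorphic on discs of a fixed radius about the points of $\Lambda$, so
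$R^N_\vartheta v\in\ell^2(\Lambda)$. Take a holomorphic $g\in L^2_\vartheta(W)$ with $R^N_\vartheta g=R^N_\vartheta v$. Then $s=v-g$ belongs to $L^2_\vartheta(K)$ by \eqref{local}.
Hence $\pi s\in L^2(\C)$ and $\db(\pi s)=\pi h$. Near infinity $\pi s$ is holomorphic and square integrable, so it is $O(|z|^{-2})$. Stokes' theorem gives $\int_\C\pi h=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main-2}]
If $\delta\ge1$, an interpolating lattice has $\varrho<2\delta/(1+\delta)^2\le\frac12$. Let $\delta<1$, and define $y$ by
$\kappa=4/\delta=\frac{27}4c_0y^2$, so that $y>1.4$. Choose an integer $j\ge1$ with $j+\frac56=\frac32y+x$ and $|x|\le\frac12$. By Theorem \ref{main-1} and Lemma \ref{Phi},
$$\frac\alpha\delta>1+j-\frac{\Phi(j)}\kappa\ge y+\frac16-\frac{2x^2}{3y}-\frac{4x^3}{27y^2}>y .$$
Hence $\varrho=\frac\kappa2(\delta/\alpha)^2<\frac{27}8c_0=9/(8\zeta(3))$. On the other hand, $\max_{x\ge0}(x-c_0x^3/\kappa)=y$. So Lemma \ref{Phi} gives
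$\vartheta(\delta)/\delta\sim y$ as $\delta\to0$, and the bound is approached by interpolating lattices.
\end{proof}

\section{Sampling in $\PW_a$}\label{sampl}

\begin{proof}[Proof of Theorem \ref{main-3}]
The first assertion is contained in Lemma \ref{nonvert}. Note that $R_d=R^N_d$ for $d\le\alpha$.

(i) By Lemma \ref{fibre} and Proposition \ref{transfer}(ii), it suffices to show that $K$ is uniformly coercive for $d\in(\alpha-\delta,\alpha]$.
By \eqref{degQ}, $d+\deg Q_j\le\alpha-t_j<0$ for $j\in T$. So Lemma \ref{ext} reduces the problem to the coercivity of $K_T$.

The map $g\mapsto H_g$ of Lemma \ref{theta} is linear over holomorphic functions of $(z,u)$, so it is defined on each fibre of $K_T$. Put
\begin{gather*}
B(z,u,v)=\sum_k|v-ku|^2-\sum_{j\in T}|v-ju|^2-2\Re(v\bar z),\\
|g|_*^2=\int_E|H_g|^2e^{-\pi B}dv .
\end{gather*}
The transformation laws of $\sigma$ and $\Theta$ show that the integrand is invariant under $\Lambda^3$. So $|\cdot|_*^2$ is a continuous semidefinite Hermitian form on $K_T$ over $A$.
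By \eqref{gk}, it is definite off the curves $\{u=u_0\}$ with $u_0$ of order less than $N$.

Let $s$ be a smooth compactly supported section of $\iota^*K_T$. The function $H_s(z,v)$ is holomorphic in $v$, and $\db_zH_s=H_{\db s}$. On a line $v=v_0+x\delta z/2$,
the function $d|z|^2+B(z,u(z),v)$ equals $\beta|z|^2$ plus a real affine function, where
$$\beta=d-x\delta+\frac{\delta^2}4\Big(\sum_k(x-k)^2-\sum_{j\in T}(x-j)^2\Big).$$
By hypothesis $\beta$ is negative, uniformly for $d\le\alpha$. Apply \eqref{carl} to $H_s$ on each such line, and integrate over $v_0$ in a fundamental domain. We get
$$\int|s|_*^2e^{-\pi d|z|^2}\lesssim\int|\db s|_*^2e^{-\pi d|z|^2}\lesssim\|\db s\|^2 .$$
The points $z$ for which $u(z)$ has order less than $N$ form a separated set. Outside small discs about them we have $|s|\lesssim|s|_*$, and on these discs we use \eqref{local}.
Thus $\|s\|\lesssim\|\db s\|$.

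(ii) Suppose that $\Gamma$ is sampling. Since $\alpha>(N-1)\delta$, Lemma \ref{fibre} and Proposition \ref{transfer}(iii) show that $K$ is uniformly coercive along a sequence $d_n\uparrow\alpha$.
Hence $K$, and so its subbundle $K_T$, is coercive at $\alpha$. By Lemma \ref{RR}, \eqref{degK} and \eqref{degQ},
\begin{align*}
0>\alpha\rk K_T+\deg K_T&=\alpha N+\deg K-\sum_{j\in T}(\alpha+\deg Q_j)\\
&\ge\sum_k(\alpha-k\delta)-1+\sum_{j\in T}(t_j-\alpha).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{main-4}]
Write $\delta=2/M^2$ and $\alpha=2y/M$, so that $\varrho=y^{-2}$ and $N=\lceil yM\rceil$. Let $q(x)=2(x-y)-c_0x^3$, a concave function for $x>0$.

For the first assertion it suffices, by monotonicity in $a$, to exclude $y=0.98$. We have
$$\sum_k(\alpha-k\delta)\ge y^2+y/M=0.9604+0.98/M .$$
If $M\le24$, Theorem \ref{main-3}(ii) applies with $T=\emptyset$. Let $M>24$, and put $I_j=[(j+\frac13)/M,(j+\frac43)/M]$. By Lemma \ref{Phi} and concavity,
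$$t_j-\alpha\ge\frac1Mq\Big(\frac{j+5/6}M\Big)-\frac5{3M^2}\ge\int_{I_j}q-\frac5{3M^2}.$$
Choose $T$ so that $[1.295,1.788]\subseteq\bigcup_{j\in T}I_j\subseteq[1.253,1.83]$. Then $|T|\le0.577M\le N-1$ and $\min T\ge N$.
The function $q$ is positive at $1.253$ and at $1.83$, and $\int_{1.295}^{1.788}q=0.04007\dots$. Hence $\sum_T(t_j-\alpha)>0.04-0.97/M$, and Theorem \ref{main-3}(ii) applies again.

For the second assertion it suffices to treat $y=0.9713$, since $y^{-2}<1.06$. Take $T=\Z\cap[1.24M,1.84M]$ and $x=1.47M$ in Theorem \ref{main-3}(i).
As $M\to\infty$, we have $M(t_j-\alpha)=q(j/M)+o(1)$ uniformly on $T$, and $q>0.008$ at $1.24$ and at $1.84$. The left side minus the right side of the displayed inequality in (i), multiplied by $M$, tends to
$$2(y-1.47)+\tfrac13\big(1.47^3-(1.47-y)^3-0.23^3-0.37^3\big)=-0.0008\ldots<0 .$$
So $\Gamma$ is sampling for large $M$.

It remains to treat $\delta\ge\frac13$. If $\delta\ge1$ and $\alpha\le1$, apply Theorem \ref{main-3} with $N=1$, $T=\emptyset$ and $x=2/\delta$. It shows that $\Gamma$ is sampling exactly when $\alpha<1$.
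If $\frac13\le\delta<1$, then $\vartheta=t_j$ with $j=2$ or $j=3$, and $\Phi(j)=2j(j-1)$. The explicit formulas give $\max\{\delta,\frac12(1+\delta)\}\le\vartheta<1$.
Hence $\alpha_0=1+\delta-\vartheta$ satisfies $\delta<\alpha_0\le\min\{1,2\delta,\vartheta\}$. For $\delta<\alpha\le\alpha_0$ take $N=2$ and $T=\{j\}$.
The maximum over $x$ of the right side in (i) is $\alpha_0$, and (ii) holds for $\alpha=\alpha_0$. In both cases the remaining values of $\alpha$ follow by monotonicity.
\end{proof}

\section{Final remarks and open questions}\label{final}

The sampling results carry over to product lattices in $\bbH_n=\C^n\times\R$. Suppose that $\Lambda_1\times c\Z$ is sampling for $\PW_a$ on $\C^2$, and that
$a|\Lambda_l|<2\pi$ for $l=2,\dots,n$. Then $\Lambda_1\times\dots\times\Lambda_n\times c\Z$ is sampling for $\PW_a$ on $\C^{n+1}$. Indeed, Lemma \ref{fibre} holds there with the same proof.
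One applies the lower bound for $R_d$ in the first variable, at each point of $\Lambda_2\times\dots\times\Lambda_n$. One then applies the uniform Fock inequality, which is the case $N=1$ of
Proposition \ref{transfer}(ii), in each of the other variables. In particular, in every dimension there are sampling lattices with arbitrarily large vertical step.
We do not know the analogue of Theorem \ref{main-1} for $n\ge2$, nor whether lattices can approach Landau's density in that case.

For $\delta<\frac13$ we have not found the exact sampling threshold. Interpolation is governed by the least positive quotient of $K$, which turned out to be one of the explicit maps $\pi_j$.
Sampling is governed by the most positive subsheaves of $K$, which appear to be harder to describe. It would be interesting to know whether that threshold is also independent of the shape of $\Lambda$,
and to identify the constant between $1.04$ and $1.06$ in Corollary \ref{main-4}.

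Finally, it is natural to expect that the inequality in Theorem \ref{main-1} also describes the interpolating lattices for the Bernstein spaces of \cite{CP1} on $\bbH_1$ when $p\ne2$.

\end{document}
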